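\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ethb}{\bar{\eth}}

\begin{document}

\title{An Exact Law for Cosmological Birefringence in the Microwave Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one definition of the $E$-mode and $B$-mode maps, and only one, has a local cross correlator that gives the birefringence angle exactly. The law holds to all orders in the rotation and its gradients, in gravitational lensing and in patchy screening, and needs no model of the primordial spectra. We use it to find every degeneracy between birefringence and lensing, and to construct an estimator for a single noisy sky whose error is bounded non-perturbatively and falls at nearly the best possible rate.
\end{abstract}

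\maketitle

A birefringent Universe turns the plane of polarisation of light in flight, through an angle $\beta$ that may differ from one line of sight to the next. A map of $\beta$ tests both parity and isotropy, and the microwave background offers the longest path over which to measure it.

Several mechanisms give such a rotation. An axion-like field produces a random pattern, whilst a homogeneous torsion~\cite{doba} produces the dipole
\begin{equation}
\label{dipole}
\beta = b\cos\theta ,
\end{equation}
with $b$ proportional to the distance travelled. This will be our running example.

Lepora~\cite{lepo} proposed to measure $\beta$ by dividing the sky into bins and comparing the $EB$ correlator in each with the total polarised power. His formula assumes scalar perturbations, no lensing, and an angle that is constant across a bin; present patchwise analyses also take the angle constant in each patch~\cite{patch}. Quadratic estimators~\cite{qe} allow $\beta$ to vary on any scale and underlie current searches~\cite{data}. The most sensitive methods now maximise the joint posterior for rotation and lensing~\cite{darw,belk}.

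None of these methods is exact. Quadratic estimators are derived to first order in $\beta$, and lensing contaminates them at second order~\cite{yin}. Posterior methods assume spectra and priors, and their response is found by linearisation and simulation~\cite{belk}. All-orders formulae exist for spectra averaged over a Gaussian rotation field~\cite{liyu}, but these do not give the map.

In this letter we obtain a formula for the map with no expansion in any quantity. The idea is simple. Lowering the spin of the polarisation twice gives a scalar. If the sky has been distorted, the same operation also produces terms containing gradients and shears of the distortion, but every such term carries \emph{positive} spin with respect to the source. Products of positive spins cannot average to a scalar. They therefore vanish from the mean square of the field, provided that one takes the square and not the squared modulus.

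Let us first fix the description of the source. It has temperature $T_0$ and polarisation
\begin{equation}
P=Q+iU=\sum_{lm}(E_{lm}+iB_{lm})\,{}_2Y_{lm}.
\end{equation}
We assume that it is statistically isotropic and twice continuously differentiable, and that $T_0$, $P$ and these derivatives have finite moments of the orders used. It need not be Gaussian. The spin lowering operator $\ethb$ defines the familiar local scalars~\cite{zs}
\begin{equation}
Z_0=\ethb^2P=\cE_0+i\cB_0 ,
\end{equation}
with multipoles $\lambda_l(E_{lm}+iB_{lm})$, where $\lambda_l^2=(l+2)!/(l-2)!$. We take the source to have no $EB$ correlation and to be dominated by $E$-modes, in the sense that
\begin{equation}
\Delta\equiv\av{Z_0^2}=\sum_l\frac{2l+1}{4\pi}\lambda_l^2\,(C^E_l-C^B_l)>0 .
\end{equation}

Three things happen to this radiation on its way to us:\\
(i) Lensing makes light seen in direction $n$ come from $\varphi(n)=\exp_n d(n)$, where $d$ is the deflection and $|d|<\pi$. The polarisation is parallel transported along the connecting geodesic~\cite{chon}, an operation we write as $\Pi$.\\
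(ii) Screening multiplies the signal by $a(n)>0$.\\
(iii) Birefringence rotates it by $\beta(n)$.\\
The observed fields are then
\begin{equation}
\label{model}
X=a\,e^{2i\beta}\,\Pi(P\circ\varphi),\qquad T=a\,T_0\circ\varphi ,
\end{equation}
and we set $Z=\ethb^2X=\cE+i\cB$. Rotating before lensing merely relabels $\beta$. The fields $a$, $\beta$ and $d$ are arbitrary $C^2$ functions, and $\av{\cdot}$ averages over the source with these held fixed.

Let $A$ be the Jacobian matrix of $\varphi$, in orthonormal frames related by $\Pi$, and suppose $\det A>0$. Define
\begin{equation}
J=\tfrac12\left[A_{11}+A_{22}+i(A_{21}-A_{12})\right]=|J|e^{i\omega}.
\end{equation}
Thus $\omega$ is the angle through which lensing turns an image, and $\Theta=\beta+\omega$ measures the rotation of the polarisation relative to the image. At first order this combination is known from the squeezed limit~\cite{carr}.

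Our main result is that \emph{at every point of the sky, and for all integers $p,q\ge0$,}
\begin{equation}
\label{law}
\av{T^pZ^q}=a^p\left(a|J|^2e^{2i\Theta}\right)^q\av{T_0^pZ_0^q}.
\end{equation}

To prove it, take stereographic coordinates $z$ centred on $n$ and $\zeta$ centred on $\varphi(n)$, with real axes related by $\Pi$. Refer the Stokes parameters to the coordinate axes. The metric is $|dz|^2/h^2$ with $h=1+|z|^2/4$, and on a field $\eta$ of spin $s$
\begin{align}
\ethb\eta&=-2h^{1+s}\,\partial_z(h^{-s}\eta),\nonumber\\
\eth\eta&=-2h^{1-s}\,\partial_{\bar z}(h^{s}\eta).
\label{eth}
\end{align}
All pure $z$ derivatives of $h$ vanish at the origin, so $Z(n)=4\partial_z^2X(0)$. Near the origin Eq.~(\ref{model}) reads $X(z)=u(z)P(\zeta(z))$. Here $u$ is $ae^{2i\beta}$ times a phase which accounts for the transport of the axes and equals one at $z=0$. We have $\partial_z\zeta(0)=J$, and we write $S=\partial_z\bar\zeta(0)$. The chain rule gives
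\begin{equation}
\label{chain}
Z(n)=\sum_{j+k\le2}c_{jk}P_{jk},\qquad
P_{jk}=2^{j+k}\partial_\zeta^j\partial_{\bar\zeta}^kP(0),
\end{equation}
where, with everything evaluated at $z=0$,
\begin{gather}
c_{20}=uJ^2,\quad c_{11}=2uJS,\quad c_{02}=uS^2,\nonumber\\
c_{10}=4J\partial_zu+2u\,\partial_z^2\zeta,\quad
c_{01}=4S\partial_zu+2u\,\partial_z^2\bar\zeta,\nonumber\\
c_{00}=4\partial_z^2u .
\label{coef}
\end{gather}
Note that $P_{20}=Z_0(\varphi(n))$ and $c_{20}=a|J|^2e^{2i\Theta}$.

Now rotate the source rigidly through $\chi$ about $\varphi(n)$, keeping the distortion fixed. This leaves $T(n)$ unchanged and sends $P(\zeta)$ to $e^{2i\chi}P(e^{-i\chi}\zeta)$, so that
\begin{equation}
\label{spin}
P_{jk}\to e^{i(2-j+k)\chi}P_{jk}.
\end{equation}
For $j+k\le2$ the integer $2-j+k$ is positive, except at $(j,k)=(2,0)$ where it is zero. Hence $T^pZ^q$ becomes a polynomial in $e^{i\chi}$ with constant term $T^p(c_{20}P_{20})^q$. By isotropy its expectation does not depend on $\chi$. Averaging over $\chi$ leaves only the constant term, which proves Eq.~(\ref{law}).

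The case $p=0$, $q=2$ is
\begin{equation}
\label{W}
\av{Z^2}=\Delta\,W,\qquad W=a^2|J|^4e^{4i\Theta},
\end{equation}
and so, modulo $\pi/2$,
\begin{equation}
\label{angle}
\beta+\omega=\tfrac14\arg\left[\av{\cE^2}-\av{\cB^2}+2i\av{\cE\cB}\right].
\end{equation}
No spectrum appears. Primordial $B$-modes, screening, magnification and shear alter only the modulus of the bracket. Independent zero-mean noise drops out, even if inhomogeneous, when its $Q$ and $U$ parts are uncorrelated and have equal covariance. If $\av{T_0Z_0}$ is real with known non-zero sign, the case $p=q=1$ fixes $\Theta$ modulo $\pi$, and hence fixes the rotation completely.

For lensing by a potential, $d=\nabla\Phi$, the angle $\omega$ vanishes identically on a flat sky. On the sphere it can be written down. Take the first axis along $d$ and put $f=\sin|d|/|d|$. The Jacobi fields along the geodesic give
\begin{equation}
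A=\begin{pmatrix}1+\Phi_{;11}&\Phi_{;12}\\ f\Phi_{;12}&\cos|d|+f\Phi_{;22}\end{pmatrix},
\end{equation}
so that
\begin{equation}
\tan\omega=\frac{(f-1)\Phi_{;12}}{1+\cos|d|+\Phi_{;11}+f\Phi_{;22}} .
\end{equation}
If $|\Phi_{;ab}|\le\frac12$ and $|d|\le0.1$ then $|\omega|\le|d|^2/11$. For a deflection of three arcminutes this is below $10^{-7}$ radians, and it is the entire contamination of Eq.~(\ref{angle}) by potential lensing, to all orders.

Consider the dipole~(\ref{dipole}), without lensing or screening. The stripes predicted in Ref.~\cite{lepo} take the exact form
\begin{equation}
\av{\cE\cB}=\tfrac12\Delta\sin(4b\cos\theta),
\end{equation}
with undiminished contrast even when they are narrower than the correlation length of the source. Integrating the real part of Eq.~(\ref{W}) over the sky gives a sum rule for the observed spectra,
\begin{equation}
\sum_l\frac{2l+1}{4\pi}\lambda_l^2\,(C_l^E-C_l^B)_{\rm obs}=\Delta\,\frac{\sin4b}{4b}.
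\end{equation}
By contrast, Eqs.~(\ref{chain}--\ref{spin}) show that the total power $\av{\cE^2}+\av{\cB^2}$ gains a term $16|\nabla\beta|^2\av{|\ethb P|^2}$. It is therefore not a suitable normalisation.

The dipole also shows that our choice of $E$ and $B$ maps is forced. Let $Z_g$ be the scalar whose multipoles are $g_l$ times those of $X$, with $g_l$ real and of at most polynomial growth. The customary choice is $g_l=1$. \emph{If $e^{-4i\beta}\av{Z_g^2}$ is real and non-negative for every scalar source and every weak dipole, then $g_l\propto\lambda_l$.}

To see this, give the source a single multipole $l$ and evaluate $Z_g$ at $\theta=0$, where only $m=0$ contributes. We use
\begin{equation}
\cos\theta\;{}_2Y_{l0}=\alpha_{l+1}\,{}_2Y_{l+1,0}+\alpha_l\,{}_2Y_{l-1,0},
\end{equation}
with $\alpha_l^2=(l^2-4)/(4l^2-1)$. Then $e^{-2ib}Z_g$ is the real number $E_{l0}\sqrt{(2l+1)/4\pi}$ times $g_l+2ib(r_l-g_l)+O(b^2)$, where
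\begin{equation}
r_l=\frac{g_{l+1}\sqrt{(l-1)(l+3)}+g_{l-1}\sqrt{l^2-4}}{2l+1}.
\end{equation}
If $g_l\neq0$, the square is real at order $b$ only when $r_l=g_l$. If $g_l=0$, it is negative at order $b^2$ unless $r_l=0$. So $r_l=g_l$ for all $l\ge2$. The second term of $r_l$ vanishes at $l=2$, and hence this recurrence determines every $g_l$ from $g_2$. For $g_l=\lambda_l$ the numerator is $(l+3)\lambda_l+(l-2)\lambda_l$, so $\lambda_l$ is the solution.

We turn next to separating $\beta$ from $\omega$ when the deflection has a curl. In linear theory the two are known to be degenerate for the dipole, and to be distinguished by shear at higher multipoles~\cite{carr}. Equation~(\ref{W}) settles the non-linear problem. From here on $\varphi$ is a diffeomorphism.

\emph{Suppose that two models of the form~(\ref{model}), possibly with different source spectra, give the same two-point functions of $X$. Then $a'/a$ is constant, $\varphi'=R\circ\varphi$ for a rigid rotation $R$, and $\Theta'=\Theta$ modulo $\pi/2$. If also $|d|,|d'|\le0.1$ and neither deflection has a curl dipole, then $d'=d$ and $\beta'=\beta$ modulo $\pi/2$.}

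The first step recovers a metric from the covariance of gradients, as is done for deformed scalar fields~\cite{ande}. In the coordinates above, the derivative along a vector $v$ is $\nabla_vX=(\partial_vu)P+u\nabla_{Av}P$. Equation~(\ref{spin}) gives $\av{\bar P\nabla P}=0$. Isotropy gives $\av{|P|^2}=\sigma_0^2$ and $\av{|\nabla_vP|^2}=\sigma_1^2|v|^2$, where $\sigma_1>0$ because the Laplacian on spin two has the non-zero eigenvalues $4-l(l+1)$. Therefore $\av{|X|^2}=a^2\sigma_0^2$, which fixes $a$ up to a constant, and
\begin{equation}
\frac{\av{|\nabla_vX|^2}}{\av{|X|^2}}-\frac{|\av{\bar X\nabla_vX}|^2}{\av{|X|^2}^2}=\frac{\sigma_1^2}{\sigma_0^2}\,|Av|^2 .
\end{equation}
The constant on the right is fixed by $\int\det A=4\pi$. Thus $\varphi$ and $\varphi'$ pull back the same metric, and $R=\varphi'\circ\varphi^{-1}$ is an orientation preserving isometry. Equation~(\ref{angle}) then gives $\Theta'=\Theta$.

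For the last assertion let $R$ have axis $\hat s$ and angle $\chi\in[0,\pi]$, and put $\xi(n)=\hat s\times n$. The absence of a curl dipole means that $\int\xi\cdot d=0$ for every axis, as holds for any gradient. Since $R$ moves no point further than $0.2$, we have $\chi\le0.2$. For $0\le\tau\le\chi$ let $R_\tau$ be the rotation through $\tau$ about $\hat s$, and let $d_\tau$ be the deflection of $R_\tau\circ\varphi$. Then $|d_\tau|\le0.3$.

The vector $\partial_\tau d_\tau(n)$ is obtained by transporting $\xi$ from $R_\tau\varphi(n)$ to $n$ and stretching its transverse part by $|d_\tau|/\sin|d_\tau|<1.02$. As $|\xi|\le1$ and $|\nabla_v\xi|\le|v|$, it differs from $\xi(n)$ by less than $1/3$. Hence
\begin{equation}
0=\int\xi\cdot(d'-d)\ge\chi\left(\frac{8\pi}{3}-\frac{4\pi}{3}\right),
\end{equation}
so $\chi=0$. It follows that $d'=d$, $\omega'=\omega$ and $\beta'=\beta$ modulo $\pi/2$.

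The freedom $R$ is a true degeneracy when a curl dipole is allowed. Replacing the source by its rotated copy changes no statistics, and $X$ is restored by using $R\circ\varphi$ and absorbing the change of transported axes into $\beta$. For $d=0$ and small $\chi$ that change is $-\chi\,\hat s\cdot n$. The torsion pattern~(\ref{dipole}) is thus the generator of the only exact degeneracy with lensing.

So far we have used ensemble averages, but we observe one sky at finite resolution. Let the source now be Gaussian with zero mean. Add independent isotropic Gaussian noise whose $E$ and $B$ parts are uncorrelated and have the same beam-deconvolved spectrum $N_l$. Let $Z_\Lambda$ be the noisy map $Z$ truncated to $l\le\Lambda$. For $L\le\Lambda$ we estimate the multipoles of $W$ by
\begin{equation}
\label{est}
\hat W_{LM}=\frac1\Delta\int\bar Y_{LM}\,Z_\Lambda^2 .
\end{equation}
The positive constant $\Delta$ only sets the scale, and is not needed for the phase. We measure the error by
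\begin{equation}
\epsilon_L^2=\frac1{2L+1}\sum_M\av{|\hat W_{LM}-W_{LM}|^2}.
\end{equation}

The distortion enters through $\delta=\min\det A$ and $m_r=\sum_{j+k=r}\sup|c_{jk}|$. The spectra enter through
\begin{align}
v_r^4&=\sum_l\frac{2l+1}{4\pi}(l+\tfrac12)^{4r}(C_l^E+C_l^B)^2,\nonumber\\
\nu^2&=\sum_{l\le\Lambda}\frac{2l+1}{4\pi}(2\lambda_l^2N_l)^2,\nonumber\\
t&=\sum_{l>\Lambda-L}\sum_m\av{|Z_{lm}|^2},
\end{align}
where $t$ is the unresolved power of the noise-free map. \emph{For any distortion,}
\begin{equation}
\label{bound}
\Delta^2\epsilon_L^2\le2\Bigg[\delta^{-1/2}\bigg(\sum_{r=0}^2m_rv_r\bigg)^2+\nu\Bigg]^2+\frac{t^2}{\pi}.
\end{equation}
The first term bounds the variance and the second the squared bias. In particular the bias vanishes when the map is resolved, however strong the distortion.

We derive the bias first. Noise does not contribute to $\av{Z_\Lambda^2}$. Split the noise-free $Z$ into parts $Z_1$, $Z_2$ and $Z_3$, having $l\le\Lambda-L$, $\Lambda-L<l\le\Lambda$ and $l>\Lambda$ respectively. Then
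\begin{equation}
Z^2-(Z_1+Z_2)^2=2Z_1Z_3+(Z_2+Z_3)^2-Z_2^2 .
\end{equation}
By the triangle rule $Z_1Z_3$ contains no multipole $L$. The mean of the remaining terms is a function $F$ with $\int|F|\le2t$. The addition theorem gives
\begin{equation}
\label{add}
\Big|\sum_M\bar Y_{LM}(n)Y_{LM}(n')\Big|\le\frac{2L+1}{4\pi}.
\end{equation}
So the average of $|F_{LM}|^2$ over $M$ is at most $(2t)^2/4\pi$. By Eq.~(\ref{W}), $-F_{LM}/\Delta$ is the bias.

For the variance put $G(n,n')=\av{Z_\Lambda(n)\bar Z_\Lambda(n')}$, and define $\|G\|^2=(4\pi)^{-1}\iint|G|^2$. By Wick's theorem the covariance of $Z_\Lambda^2$ is $2G^2$. Equation~(\ref{add}) then bounds the variance of $\Delta\hat W_{LM}$, averaged over $M$, by $2\|G\|^2$. The noise part of $G$ has norm $\nu$. Truncation cannot increase the norm of the signal part, so we may compute that part from Eq.~(\ref{chain}).

By Eq.~(\ref{eth}), the quantities $P_{00}$, $P_{10}$, $P_{01}$, $P_{20}$, $P_{11}$ and $P_{02}$ are the values at $\varphi(n)$ of
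\begin{equation}
P,\quad-\ethb P,\quad-\eth P,\quad\ethb^2P,\quad(\eth\ethb+2)P,\quad\eth^2P .
\end{equation}
An operator of order $r=j+k$ in this list sends ${}_2Y_{lm}$ to $\mu_l\,{}_sY_{lm}$, with $s=2-j+k$ and $|\mu_l|\le(l+\frac12)^r$. For two of them, of orders $r$ and $r'$, orthonormality and the Cauchy--Schwarz inequality give
\begin{multline}
\int|\av{P_{jk}(x)\bar P_{j'k'}(x')}|^2\,dx'\\
=\sum_l\frac{2l+1}{4\pi}\mu_l^2\mu_l'^2(C_l^E+C_l^B)^2\le v_r^2v_{r'}^2
\end{multline}
for every $x$. Substituting $x'=\varphi(n')$ costs at most a factor $1/\delta$. Summing over all pairs by the triangle inequality bounds the norm of the signal part by $\delta^{-1/2}(\sum_rm_rv_r)^2$. This completes the proof of Eq.~(\ref{bound}).

To judge the bound, consider a source with a large characteristic multipole $\ell_*$,
\begin{equation}
C_l^{E,B}=\ell_*^{-2}F_{E,B}(l/\ell_*),\qquad N_l=N=\eta_0\,\ell_*^{-2}.
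\end{equation}
Here $\eta_0>0$, and $F_E\ge F_B\ge0$ are fixed, unequal, continuous functions that fall faster than any power. Fix $L$, an integer $K\ge1$ and a constant $D\ge1$. Allow every distortion with $a\le D$, $\det A\ge1/D$, $|d|\le1$ and
\begin{equation}
|\nabla^ia|,\ |\nabla^i\beta|\le D\ell_*^i,\qquad|\nabla^id|\le D\ell_*^{i-1}
\end{equation}
for $1\le i\le K+2$. The rotation and shear may then change by order one within a correlation length of the source, so neither binning nor perturbation theory applies. \emph{Uniformly over this class, a suitable cut $\Lambda$ gives}
\begin{equation}
\label{rate}
\epsilon_L=O\big(\ell_*^{-1+5/(2K+5)}\big),
\end{equation}
\emph{whilst every estimator built from the polarisation data has a worst-case error of at least a constant times $\ell_*^{-1}$.} The exponent therefore approaches the optimal one as the smoothness $K$ increases.

For the upper bound, comparing sums with integrals shows that $\Delta$ is of exact order $\ell_*^4$ and that $v_r=O(\ell_*^{r-1/2})$. With $\Lambda=y\ell_*$ we also have $\nu=O(y^5\ell_*^3)$. The functions $u$ and $\zeta$ depend smoothly on position and on $a$, $\beta$ and $d$, so their derivatives of order $i\ge1$ are $O(\ell_*^i)$ and $O(\ell_*^{i-1})$ respectively. Equation~(\ref{coef}) then gives $m_r=O(\ell_*^{2-r})$.

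A derivative of $P$ of order $r$ has root mean square $O(\ell_*^r)$. By the chain rule, the derivatives of $Z$ up to order $K$ then have root mean square $O(\ell_*^{K+2})$. Hence
\begin{equation}
t=O(\Lambda^{-2K}\ell_*^{2K+4})=O(y^{-2K}\ell_*^4).
\end{equation}
Equation~(\ref{bound}) becomes $\epsilon_L=O(y^5/\ell_*+y^{-2K})$, and the choice $y=\ell_*^{1/(2K+5)}$ gives Eq.~(\ref{rate}).

For the lower bound take $a=1$ and $d=0$, and compare $\beta=0$ with $\beta=Y_{L0}/\ell_*$. The values of $W_{L0}$ differ by $4i/\ell_*+O(\ell_*^{-2})$. Regarded as real Gaussian vectors, the data have covariances $\Sigma=C+N$ and $\Sigma'=OCO^{\rm T}+N$. Here $C$ is the source covariance and $O$ is the orthogonal operator of multiplication by $e^{2i\beta}$. The two relative entropies add up to
\begin{multline}
\tfrac12{\rm tr}\left[\Sigma^{-1}(\Sigma'-\Sigma)\Sigma'^{-1}(\Sigma'-\Sigma)\right]\\
\le\frac{{\rm tr}(\Sigma'-\Sigma)^2}{2N^2}\le8\max|\beta|^2\,\frac{{\rm tr}\,C^2}{N^2},
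\end{multline}
where we used $\|O-1\|\le2\max|\beta|$. The same bound holds after restriction to any finite set of modes. It stays finite as $\ell_*\to\infty$, since ${\rm tr}\,C^2/N^2=O(\ell_*^2)$.

Le Cam's two-point inequality~\cite{tsyb} states that if two hypotheses have bounded relative entropy, then under one of them any estimator has a root mean square error of at least a fixed fraction of the difference between their parameter values. This proves the claim.

In conclusion, the local $EB$ correlator determines the rotation of the microwave background polarisation exactly, provided that $E$ and $B$ are defined by differentiation and the correlator is compared with the difference of their powers. The result needs no small angle, no slow variation and no primordial spectrum. Lensing enters the angle only through the rotation of images, and can be separated from birefringence up to one rigid rotation of the sky. The associated estimator works on a single sky, with the error bound~(\ref{bound}).

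Some remarks on the scope of these results are in order:\\
(i) The gain over existing methods is exactness and a guaranteed error, not lower noise. Equation~(\ref{est}) is not inverse-variance weighted, and for weak distortions it will generally be noisier than the estimators of Refs.~\cite{qe,darw,belk}. Real lensing also has a slowly falling small-scale tail, so $t$ must be evaluated for each survey. We have made no forecast and analysed no data.\\
(ii) The methods can be combined. Let $\bar\epsilon_L$ be the bound on $\epsilon_L$ from Eq.~(\ref{bound}). By Markov's inequality the vector $(W_{LM})_M$ lies within $\rho=\bar\epsilon_L\sqrt{(2L+1)/\gamma}$ of $(\hat W_{LM})_M$ with probability at least $1-\gamma$. On that event, projecting any other estimate onto this ball cannot increase its error, and limits the error to $2\rho$.\\
(iii) Equation~(\ref{law}) is local. It holds at every unmasked point of a cut sky, and away from the strings or walls across which $\beta$ jumps. The bound~(\ref{bound}) was derived for the full sky.\\
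(iv) For a Gaussian source and pure rotation, Eq.~(\ref{law}) gives $\av{Z^{2q}}=(2q-1)!!\,\Delta^qe^{4iq\beta}$. The sky averages of these moments are, up to known factors, the Fourier coefficients of the one-point distribution of $\beta$ modulo $\pi/2$. They determine that distribution however finely $\beta$ varies.\\
(v) We have treated one source surface and no foregrounds. A constant $\beta$ remains indistinguishable from a miscalibrated polarimeter, as it must for any method that uses the microwave background alone.

\begin{thebibliography}{99}

\bibitem{doba}
A. Dobado and A. Maroto, {\em Mod. Phys. Lett. A} {\bf 12}, 3003 (1997).

\bibitem{lepo}
N. F. Lepora, {\em Cosmological Birefringence and the Microwave Background}, gr-qc/9812077. For a uniform angle see also A. Lue, L. Wang and M. Kamionkowski, {\em Phys. Rev. Lett.} {\bf 83}, 1506 (1999).

\bibitem{patch}
M. Bortolami {\em et al.}, {\em JCAP} {\bf 09}, 075 (2022);
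M. Longo Minnolo, M. Billi and G. Puglisi, arXiv:2610.03876.

\bibitem{qe}
M. Kamionkowski, {\em Phys. Rev. Lett.} {\bf 102}, 111302 (2009);
A. P. S. Yadav, R. Biswas, M. Su and M. Zaldarriaga, arXiv:0902.4466;
V. Gluscevic, M. Kamionkowski and A. Cooray, arXiv:0905.1687.

\bibitem{data}
D. M. Kramer {\em et al.}, arXiv:2608.27458;
A. Coerver {\em et al.}, arXiv:2611.18876.

\bibitem{darw}
O. Darwish, {\em Phys. Rev. D} {\bf 112}, 023514 (2025).

\bibitem{belk}
S. Belkner and J. Carron, arXiv:2611.03761.

\bibitem{yin}
W. W. Yin, L. Dai and S. Ferraro, arXiv:2111.12741.

\bibitem{liyu}
M. Li and B. Yu, {\em JCAP} {\bf 06}, 016 (2013).

\bibitem{zs}
M. Zaldarriaga and U. Seljak, {\em Phys. Rev. D} {\bf 55}, 1830 (1997);
K. M. Smith and M. Zaldarriaga, {\em Phys. Rev. D} {\bf 76}, 043001 (2007).

\bibitem{chon}
A. Challinor and G. Chon, {\em Phys. Rev. D} {\bf 66}, 127301 (2002).

\bibitem{carr}
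J. Carron, E. Di Dio and R. Durrer, arXiv:2501.04158.

\bibitem{ande}
E. B. Anderes and M. L. Stein, arXiv:0804.0723;
E. Anderes and S. Chatterjee, arXiv:0710.0379.
For real-space lensing estimators in the squeezed limit see M. Bucher {\em et al.}, arXiv:1004.3285, and H. Prince {\em et al.}, arXiv:1709.02227.

\bibitem{tsyb}
A. B. Tsybakov, {\em Introduction to Nonparametric Estimation} (Springer, 2009), Sec.~2.2 and Theorem~2.2.

\end{thebibliography}
\end{document}
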